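\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pev}{P_{\rm ev}}
\newcommand{\Pod}{P_{\rm odd}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Local Petrovskii lacunas at corank two singular points]{Local Petrovskii lacunas at corank two singular points of wavefronts of strictly hyperbolic PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all local Petrovskii lacunas at the singular points of wavefronts of strictly hyperbolic PDE's in $\R^N$ whose generating functions have isolated critical points of corank two. There is no restriction on $N$, on the Milnor number or on the modality. The number of lacunas of a versal deformation is expressed through elementary properties of a real plane curve germ. The same problem is solved for all isolated critical points of corank three when $N$ and the inertia indices are odd.

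In particular, we prove a conjecture of Vassiliev on the even lacunas of functions of two variables. The proofs use no computer calculations.
\end{abstract}
\maketitle

\section{Introduction}

The principal fundamental solution of a hyperbolic operator with constant coefficients in $\R^N$ is analytic outside a conic hypersurface, the {\em wavefront}. From some sides it reaches the wavefront without developing any singularity. I.G.~Petrovskii \cite{Pet} explained this phenomenon by the vanishing of certain homology classes, and Atiyah, Bott and G\aa rding \cite{ABG} gave the local form of his theory. We deal with {\em strictly} hyperbolic operators. For them the real zeros of the principal symbol form a smooth projective hypersurface $A^*$, and the projectivized wavefront is its dual.

\begin{definition} \rm
A local component of the complement of the wavefront at one of its points is a {\em $($holomorphic$)$ local lacuna} if the principal fundamental solution agrees in this component with a function analytic in a full neighborhood of the point.
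\end{definition}

Local lacunas have so far been enumerated class by class, along Arnold's list of singularities \cite{AGV}. In this paper all singularities of corank two are treated at once.

\subsection{Earlier results on local lacunas}

The smooth points of wavefronts were studied by Davydova and Borovikov (see \cite{ABG}), the points of types $A_2$ and $A_3$ by G\aa rding \cite{Gar}, and all simple singularities by Vassiliev \cite{V86}. Results on a number of unimodal classes are collected in \cite{APLT}.

Our starting point is Theorem 1 of \cite{V16}. It gives the numbers of local lacunas, or lower bounds for them, for the parabolic singularities $P_8$, $X_9$ and $J_{10}$. Vassiliev later listed all components of the complements of the discriminants of these singularities \cite{V23}, \cite{V25}. This made the list of their lacunas complete, and added to it one lacuna for $P_8^2$. These works rely on a computer enumeration of virtual morsifications, and \cite{V25} also uses properties of the Lyashko--Looijenga map that are special to parabolic singularities. For the next classes, $X_{10}^1$ and $X_{10}^3$, the completeness of the list of components is a conjecture \cite{VX}.

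It was also conjectured in \cite{V16} (Conjecture 2) that a non-Morse function of two variables can have an {\em even} local lacuna only at an extremum, and that the real critical values of the perturbations in such a lacuna are all positive for a minimum and all negative for a maximum.

\subsection{Generating functions and the main results}

A point of the projectivized wavefront is a hyperplane tangent to $A^*$. Near the point of tangency, $A^*$ is the graph over this hyperplane of a function $f$ of $n=N-2$ variables, the {\em generating function}. Subtracting small affine functions from $f$ we get a deformation of $f$, the {\em generating family}, whose discriminant is the corresponding piece of the wavefront. We always assume that the critical point of $f$ is isolated in $\C^n$. The local lacunas are then the components on which the {\em local Petrovskii class} vanishes: the even class $\Pev$ if $N$ is even, and the odd class $\Pod$ if $N$ is odd; see \S\ref{classes}. As in \cite{V16}, this condition defines local lacunas for any deformation of $f$.

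In suitable coordinates $f=\varphi+Q$, where $\varphi$ has zero quadratic part and $Q$ is a non-degenerate quadratic form in the remaining variables. The number of variables of $\varphi$ is the {\em corank} of $f$. Let $i_+$ be the positive inertia index of $Q$.

For a function $\varphi$ of two variables, let $t(\varphi)$ be the number of distinct tangent lines of the curve $\varphi=0$ at the origin, provided that all its complex branches are real and smooth. In all other cases put $t(\varphi)=0$. Call an extremum of $\varphi$ {\em quartic} if the Taylor series of $\varphi$ begins with a definite form of degree four. This form may have multiple complex roots.

\begin{table}[ht]
\caption{Numbers of local lacunas at singularities of corank two}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Critical point & $N$ even & $N$ even & $N$ odd & $N$ odd \\
of $\varphi$ & $i_+$ even & $i_+$ odd & $i_+$ even & $i_+$ odd \\
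\hline
simple & 0 & $t(\varphi)$ & 1 & 1 \\
quartic minimum & 1 & 0 & 2 & 0 \\
any other minimum & 1 & 0 & 1 & 0 \\
quartic maximum & 1 & 0 & 0 & 2 \\
any other maximum & 1 & 0 & 0 & 1 \\
all remaining cases & 0 & $t(\varphi)$ & 0 & 0 \\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
Let $f=\varphi+Q$ be a real analytic function of $N-2$ variables with an isolated critical point.

$1)$ If $f$ has corank two, then the number of local lacunas of any versal deformation of $f$ is given by Table \ref{tab}.

$2)$ If $f$ has corank three and both $N$ and $i_+$ are odd, then this number is $1$ if $\varphi$ has an extremum, and $0$ otherwise.

Whenever this number is $0$, no deformation of $f$ has local lacunas.
\end{theorem}

For example, the singularities $X_{10}^1$, $X_{10}^3$ and the eight exceptional unimodal families of corank two have no local lacunas for any $N$ and $i_+$: each has a singular branch and no extremum. A product of $m\ge 4$ pairwise non-proportional real linear forms has exactly $m$ local lacunas if $N$ is even and $i_+$ is odd, and none otherwise.

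The lacunas themselves can be described in any deformation, in particular in generating families. Let $f$ be a function of two variables vanishing to order $m\ge2$. The real tangent lines of the curve $f=0$ cut $\RP^1$ into open arcs. Fix one {\em test direction} in each arc, or a single arbitrary direction if there are no real tangent lines. Fix also a small number $\delta>0$, depending only on $f$ and these directions.

\begin{definition} \rm
Take orthonormal coordinates $(x,y)$ whose $y$-axis has a given test direction. A small perturbation $f_\lambda$ of $f$ is {\em hyperbolic} in this direction if for every $x\in[-\delta,\delta]$ all $m$ small roots $y$ of the equation $f_\lambda(x,y)=0$ are real and distinct.
\end{definition}

\begin{theorem}\label{crit}
Let $f_\lambda$ be a sufficiently small non-discriminant perturbation of $f$, taken from an arbitrary deformation.

$1)$ Let $f$ be a non-Morse function of two variables, or a function of three variables with zero quadratic part. Then $\Pev(f_\lambda)=0$ if and only if $f_\lambda$ has no real zeros near the origin.

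$2)$ Let $f$ be a non-simple function of two variables. Then $\Pev(f_\lambda+z^2)=0$ if and only if either $f_\lambda$ is positive near the origin, or $f$ has a quartic minimum and the set $\{f_\lambda\le0\}$ is an annulus.

$3)$ Let $f$ be a function of two variables. Then $\Pod(f_\lambda)=0$ if and only if $f_\lambda$ is hyperbolic in one of the test directions.
\end{theorem}

If $f$ takes both signs, then all its small perturbations have real zeros. So statement 1) has the following consequence.

\begin{corollary}
Conjecture $2$ of \cite{V16} is true. \hfill $\Box$
\end{corollary}

\begin{remark} \rm
The first row of Table \ref{tab} is due to \cite{V86}; its two entries equal to $1$ are quoted from there and are not reproved. For the five parabolic classes of corank two, Theorem \ref{main} gives a computer-free proof of the numbers found in \cite{V16}, \cite{V25}, and for some other classes of small Milnor number it overlaps with \cite{APLT}. What is new is the exact answer for all singularities of corank two, and for one of the four parity cases of corank three. The other three cases of corank three are not treated here; for $P_8$ they are settled in \cite{V25}.
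\end{remark}

Section \ref{classes} collects known facts. The ``only if'' parts of statements 1) and 2) of Theorem \ref{crit} are proved in \S\S\ref{obstr}, \ref{extrema}. They start from the classical observation that the Gelfand--Leray form is positive on the cycle of real points. Statement 3) is proved in \S\ref{odd}. In \S\ref{realiz} we construct the lacunas, show that there are no others, and complete both proofs.

\section{Local Petrovskii classes and deformations}
\label{classes}

Let $f:(\C^n,\R^n,0)\to(\C,\R,0)$, $n\ge2$, have an isolated critical point at $0$, and let $f_\lambda=F(\cdot,\lambda)$ be a real analytic deformation of $f$. Let $B\subset\C^n$ be a small closed ball centered at $0$, and put $D=B\cap\R^n$. The parameter $\lambda$ runs over a much smaller ball $\Lambda\subset\R^l$. Put
$$V_\lambda=f_\lambda^{-1}(0)\cap B,\qquad R_\lambda=V_\lambda\cap\R^n,\qquad
\omega_\lambda=(dw_1\wedge\dots\wedge dw_n)/df_\lambda .$$
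The {\em discriminant} $\Sigma\subset\Lambda$ consists of those $\lambda$ for which $V_\lambda$ is singular. It is semianalytic, so for small $\Lambda$ the set $\Lambda\setminus\Sigma$ has finitely many components, and each of them contains $0$ in its closure. These are the {\em local components}. If $f$ has an extremum, then $R_0=\{0\}$, because any other real zero would be a critical point.

Let $\lambda\notin\Sigma$. The class $\Pev(f_\lambda)\in H_{n-1}(V_\lambda,\partial V_\lambda)$ is represented by $R_\lambda$, oriented by $\omega_\lambda$. Thus $\omega_\lambda$ defines on $R_\lambda$ the positive measure $dS/|\nabla f_\lambda|$, where $dS$ is the area element. The class $\Pod(f_\lambda)$ lies in the same group. It is the preimage, under the Leray tube isomorphism, of the relative cycle $\Pi_++\Pi_-$ in $B\setminus V_\lambda$, where
$$\Pi_\pm=\{u\pm i\sigma\nabla f_\lambda(u)\ :\ u\in D\}\cap B ,$$
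the number $\sigma>0$ is very small, and both $\Pi_\pm$ are oriented as $\R^n$. The vanishing of either class depends only on the local component containing $\lambda$. The components where $\Pev=0$ are the {\em even local lacunas}, and those where $\Pod=0$ are the {\em odd} ones.

\begin{proposition}[\cite{ABG}, \cite{V86}; see \cite{V16}, Proposition 2]
The holomorphic local lacunas of a strictly hyperbolic operator in $\R^N$, at a point whose generating function has an isolated critical point, are the even local lacunas of the generating family if $N$ is even, and the odd ones if $N$ is odd. \hfill $\Box$
\end{proposition}

\subsection{Reduction to two and three variables}

\begin{proposition}[\cite{APLT}; see \cite{V16}, Proposition 3 and \S2.4]\label{stab}
Let $u,v$ be new variables. Adding $\pm(u^2+v^2)$ to all functions of a deformation, or multiplying them by $-1$, preserves both the even and the odd local lacunas. Adding $u^2-v^2$ interchanges them. \hfill $\Box$
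\end{proposition}

By the Morse lemma with parameters, any deformation of $\varphi+Q$ is equivalent to one of the form $\varphi_\lambda+Q$, and it is versal exactly when $\varphi_\lambda$ is. Note also that, by Proposition \ref{stab}, the odd lacunas of $\varphi-z^2$ are the even lacunas of $\varphi-z^2+u^2-v^2$, hence of $\varphi+u^2$. We obtain the following dictionary.

\begin{corollary}\label{dict}
The four columns of Table \ref{tab} refer, in this order, to the even lacunas of $\varphi$, the odd lacunas of $\varphi$, the even lacunas of $\varphi+z^2$, and the even lacunas of $-\varphi+z^2$. Statement $2)$ of Theorem \ref{main} refers to the even lacunas of $\varphi$. \hfill $\Box$
\end{corollary}

\subsection{Adding parameters}

\begin{lemma}\label{enlarge}
Let $F(w,\lambda)$ be a versal deformation of $f$.

$a)$ If $\tilde F(w,\lambda,s)$ is a deformation of $f$ with $\tilde F(w,\lambda,0)=F(w,\lambda)$, then $\tilde F$ is versal, and the inclusion of parameter spaces induces a bijection of local components.

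$b)$ If two points of $\Lambda\setminus\Sigma$ are joined in $\Lambda$ by a path along which $V_\lambda$ has no real singular points, then they lie in one local component.
\end{lemma}

{\it Proof.} a) The deformation $\tilde F$ is induced from a miniversal one by a map of parameters, which respects the discriminants. Since $F$ is versal, the restriction of this map to $\{s=0\}$ is a submersion, see \cite{AGV}. Hence the map itself is a submersion, and both maps induce bijections of local components.

b) Non-real singular points of $V_\lambda$ come in pairs. In the complex base of a versal deformation, the parameters with at least two singular points form a set of codimension at least two. The same then holds in $\Lambda$, so the path can be moved off this set. \hfill $\Box$

\section{An analytic obstruction to the existence of even lacunas}
\label{obstr}

\begin{proposition}\label{period}
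Let $\Omega$ be an even local lacuna of a deformation of $f$. There is a class $C\in H_{n-1}(\partial V_0,\partial R_0)$ such that for every function $h$ holomorphic near $B$
\begin{equation}\label{lim}
\lim_{\lambda\to0,\ \lambda\in\Omega}\ \int_{R_\lambda}h\,\omega_\lambda\ =\ L(h):=\int_C h\,\omega_0 .
\end{equation}
Moreover:

$a)$ the integral $I(f)=\int_{R_0\setminus0}\omega_0$ is finite;

$b)$ if $f$ has an extremum and $R_\lambda\ne\emptyset$ for $\lambda\in\Omega$, then the class $C\in H_{n-1}(\partial V_0)=H_{n-1}(\partial V_\lambda)$ has non-zero image in $H_{n-1}(V_\lambda;\R)$, the number $L(1)$ is real, and
\begin{equation}\label{delta}
L(h)=h(0)L(1)\quad\mbox{for all }h.
\end{equation}
\end{proposition}

{\it Proof.} Fix a point $\lambda\in\Omega$. By the exact sequence
$$H_{n-1}(\partial V_\lambda,\partial R_\lambda)\to H_{n-1}(V_\lambda,\partial R_\lambda)\to H_{n-1}(V_\lambda,\partial V_\lambda),$$
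the class of $R_\lambda$ in the middle group is the image of a class $C_\lambda$ from the first one. The pairs $(\partial V_\lambda,\partial R_\lambda)$ form a trivial smooth bundle over the whole ball $\Lambda$. Using a trivialization, we extend $C_\lambda$ to all $\lambda\in\Lambda$ and put $C=C_0$. The integral of $h\omega_\lambda$ over $C_\lambda$ is continuous on $\Lambda$.

The pairs $(V_\lambda,R_\lambda)$ form a bundle over the connected set $\Omega$. Therefore $R_\lambda$ and $C_\lambda$ are homologous in $(V_\lambda,\partial R_\lambda)$ for all $\lambda\in\Omega$. The form $h\omega_\lambda$ is closed, and it vanishes on the $(n-2)$-dimensional manifold $\partial R_\lambda$. So its integrals over $R_\lambda$ and $C_\lambda$ are equal, which gives (\ref{lim}).

Outside any fixed neighborhood of $0$, the manifolds $R_\lambda$ converge smoothly to $R_0$. Since $\omega_\lambda$ is positive on $R_\lambda$, we get $I(f)\le L(1)$. This proves a).

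In case b) the integral of $\omega_\lambda$ over $C_\lambda$ is positive for $\lambda\in\Omega$. Hence $C_\lambda\neq0$ in $H_{n-1}(V_\lambda;\R)$, and $L(1)\ge0$. The sets $R_\lambda$ shrink to $0$ and their masses are bounded, so the integrals of $(h-h(0))\omega_\lambda$ over them tend to zero. \hfill $\Box$

\begin{proposition}\label{diverge}
In each of the following cases $I(g)=\infty$, so that no deformation of $g$ has even local lacunas:

$a)$ for some positive weights $a_1,\dots,a_n$ of the variables, the principal quasihomogeneous part of $g$ has degree $d\ge a_1+\dots+a_n$ and takes both signs;

$b)$ $n=2$ and $g$ has no extremum;

$c)$ $n=3$, and $g$ has zero quadratic part and no extremum;

$d)$ $g=f(x,y)+z^2$, where $f$ is not simple and has no minimum.
\end{proposition}

{\it Proof.} a) Let $T_s(w)=(s^{a_1}w_1,\dots,s^{a_n}w_n)$. As $s\to0$, the functions $g_s=s^{-d}g\circ T_s$ converge to the principal part, with their derivatives, uniformly on compact sets. Take a segment in $\R^n\setminus0$ at whose ends the principal part has opposite signs, and a thin closed cylinder $M$ around it. For small $s$, the zero set of $g_s$ meets every segment of $M$ parallel to the axis. So its area in $M$ is bounded from below, while $|\nabla g_s|$ is bounded from above. Hence the domain $T_s(M)$ contributes to $I(g)$ at least $cs^{a_1+\dots+a_n-d}\ge c$, where $c>0$ is a constant. Infinitely many of these domains are pairwise disjoint.

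b) The set $R_0$ contains an arc starting at $0$, and $|\nabla g|\le cr$ at distance $r$ from $0$. So $I(g)\ge\int_0 dr/(cr)=\infty$.

c) By the curve selection lemma, $g$ takes both signs on every sphere of small radius $r$ about $0$. The surface $R_0$ is transversal to this sphere, so it cuts out on it at least one smooth closed curve $\gamma(s)$, where $s$ is the arc length. The measure $\omega_0$ equals $dr\,ds/|\nabla' g|$, where $\nabla'$ is the gradient along the sphere.

Write $\gamma''=-\gamma/r^2+k\nu$, where $\nu$ is a unit normal to $\gamma$ in the sphere. The first derivatives of $g$ are $O(r^2)$ and the second ones are $O(r)$. Differentiating the identity $g(\gamma(s))=0$ twice, we get $|k|\,|\nabla'g|=O(r)$. Since also $|\nabla' g|/r=O(r)$, we have $|\gamma''|\,|\nabla'g|\le cr$. By Fenchel's theorem $\int|\gamma''|\,ds\ge2\pi$. Thus $\int_\gamma ds/|\nabla'g|\ge2\pi/(cr)$, and the integral over $r$ diverges.

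d) Let $f_m$ be the lowest homogeneous part of $f$; here $m\ge3$. Suppose that $m=3$. Since $f$ is not of type $D_k$ or $E_k$, in suitable linear coordinates $f_3=x^3$ and $f$ contains none of the monomials $y^4$, $xy^3$, $y^5$, see \cite{AGV}. Then a) applies with weights $(2,1,3)$ and $d=6$. If $m\ge4$ and $f_m$ takes a negative value, then a) applies with weights $(2,2,m)$ and $d=2m$.

It remains to consider the case $m\ge4$, $f_m\ge0$. Choose coordinates with $f_m(0,1)>0$. Near the origin the set $\{f<0\}$ lies in a cone $|y|\le {\rm const}\,|x|$, and in this cone $|f_{yy}|\le2c^2x^2$ for some $c$. By the curve selection lemma, for all small $x$ of one sign there is an interval $(y_1,y_2)$ on which $f(x,\cdot)$ is negative and at whose ends it vanishes. On this interval $-f\le c^2x^2(y-y_1)(y_2-y)$, whence
$$\int_{y_1}^{y_2}\frac{dy}{\sqrt{-f}}\ \ge\ \frac{\pi}{c|x|}.$$
Since $\omega_0=dx\wedge dy/(2z)$ and $z=\pm\sqrt{-f}$ on $R_0$, the integral $I(g)$ diverges. \hfill $\Box$

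\section{Even lacunas at extremum points}
\label{extrema}

\subsection{Functions of two variables}

\begin{proposition}\label{ext2}
Let $f(x,y)$ have a non-Morse extremum. Then $R_\lambda=\emptyset$ in every even local lacuna.
\end{proposition}

{\it Proof.} Suppose not, and take the class $C$ of Proposition \ref{period}. Let $f=p_1\cdots p_k$ be the decomposition into complex irreducible factors, and let $\ell_j$ be the oriented boundary of the branch $\{p_j=0\}\cap B$. Then $C=\sum b_j\ell_j$ with integers $b_j$. The cycle $\sum\ell_j$ bounds in $V_\lambda$, so by Proposition \ref{period}b) the $b_j$ are not all equal. Let $b_1$ be the greatest of them.

Put $q=p_2\cdots p_k$, and define $h$ by $dp_1\wedge dq=h\,dx\wedge dy$. Then $h(0)=0$, since otherwise $f=p_1q$ would be a Morse function. The form $h\omega_0$ equals $dq/q$ on the first branch and $-dp_1/p_1$ on the others. Denoting by $(p_1\cdot p_j)>0$ the intersection multiplicities of the branches, we get
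$$L(h)=2\pi i\sum_{j\ge2}(b_1-b_j)(p_1\cdot p_j)\ne0 .$$
This contradicts (\ref{delta}). \hfill $\Box$

\subsection{Periods on the link of a surface singularity}

Let $n=3$, and let $X$ be the zero set of our function in an open ball slightly larger than $B$. Let $Y\to X$ be a resolution whose exceptional curve $E=\bigcup E_j$ has smooth components and normal crossings. The space $Y\setminus E=X\setminus0$ deformation retracts onto $\partial V_0$. The next lemma belongs to the standard Hodge theory of links; we include a proof.

\begin{lemma}\label{hodge}
For every non-zero class $C\in H_2(Y\setminus E;\R)$ there is a holomorphic $2$-form on $Y\setminus E$, with at most simple poles along $E$, whose integral over $C$ is not zero.
\end{lemma}

{\it Proof.} All homology is taken with real coefficients. The map $H_2(Y)\to H_2(Y,Y\setminus E)$ is given by the intersection matrix of the curves $E_j$, which is negative definite \cite{Mum}. So this map is injective, and the boundary map $H^1(E)\simeq H_3(Y,Y\setminus E)\to H_2(Y\setminus E)$ is onto. Let $E^\circ$ be the smooth part of $E$. The map $H_1(E^\circ)\simeq H^1_c(E^\circ)\to H^1(E)$ is also onto. Hence $C$ is the Leray tube over a real $1$-cycle $\gamma$ in $E^\circ$.

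By the Grauert--Riemenschneider theorem \cite{GR}, $H^1(Y,\Omega^2_Y)=0$. So the residues of our $2$-forms exhaust the sections of the dualizing sheaf of $E$. These sections are the collections of meromorphic $1$-forms on the curves $E_j$ whose only poles are simple poles at the double points of $E$, with opposite residues on the two branches. Suppose that all of them have zero integral over $\gamma$. We must show that $C=0$.

Taking holomorphic forms on a single $E_j$ and using that $\gamma$ is real, we see that the part of $\gamma$ lying in $E_j$ is homologous to zero in $E_j$. So we may assume that $\gamma=\sum b_{p,j}\gamma_{p,j}$, where $\gamma_{p,j}$ is a small circle in $E_j$ around the double point $p$. For $p\in E_j\cap E_k$, the tubes over $\gamma_{p,j}$ and $\gamma_{p,k}$ are the same torus with opposite orientations. Thus $C$ depends only on the differences $b_{p,j}-b_{p,k}$, which form a $1$-cochain on the dual graph of $E$.

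Every $1$-cycle of this graph is the collection of residues of some section. Hence our cochain vanishes on all cycles and is a coboundary. We may therefore assume that $b_{p,j}$ depends only on $j$. Then $\gamma$ bounds in $E^\circ$, and $C=0$. \hfill $\Box$
\medskip

The singularity of $X$ is called {\em log canonical} if the form $\omega_0$ itself has at most simple poles along $E$. We use the classification of such singularities (see \cite{LR}): {\em an isolated hypersurface singularity in $\C^3$ is log canonical if and only if it is simple, parabolic, or a cusp $T_{p,q,r}$}, that is, $xyz+x^p+y^q+z^r=0$ with $1/p+1/q+1/r<1$. Together with Arnold's determinator \cite{AGV}, this gives the following facts on a function $g$ with log canonical zero set.

(i) The order of $g$ is at most three.

(ii) If $g=f(x,y)+z^2$ and $f$ has order at least four, then the quartic part $f_4$ is non-zero and has no root of multiplicity greater than two. If it has a double root, then $X$ is a cusp. The link of a cusp is a torus bundle over the circle with hyperbolic monodromy, so in this case $\dim H_2(X\setminus0;\R)=1$.

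\subsection{Functions of three variables}

\begin{proposition}\label{ext3}
Let $g(x,y,z)$ have an extremum, and let some deformation of $g$ have an even local lacuna in which $R_\lambda\neq\emptyset$. Then the quadratic part of $g$ is not zero. If $g=f(x,y)+z^2$ and $f$ is not simple, then $f$ has a quartic minimum.
\end{proposition}

{\it Proof.} Apply Lemma \ref{hodge} to the class $C$ of Proposition \ref{period}. The surface $X$ is normal, so the resulting form is $h\omega_0$ with $h$ holomorphic on $X$, and $h$ extends to the ambient open ball. By (\ref{delta}), $h(0)L(1)\ne0$. Thus $L(1)$ is a non-zero real number and $h$ is invertible near $0$. The latter means that $X$ is log canonical. The order of a function at an extremum is even, so (i) gives the first statement.

In the second statement $f$ has a minimum and its order is at least four. By (ii), $f_4$ is a non-zero non-negative form. Suppose that it is not definite. Then it has a real root, which is exactly double, and in suitable real coordinates $f_4=x^2(y^2+axy+bx^2)$. On the torus $|y|=r$, $|x|=\sigma r$ we have
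$$f=x^2y^2(1+\beta),\qquad \beta=O(\sigma)+O(r/\sigma^2).$$
Take $\sigma$ small and $r\ll\sigma^2$. The formula $z=ixy\sqrt{1+\beta}$ lifts this torus to a cycle $T$ in $X\setminus0$. The integral of $\omega_0=dx\wedge dy/(2z)$ over $T$ is close to $\pm(2\pi i)^2/(2i)$, so it is not real. In particular $T$ is not homologous to zero, and by (ii) the class $C$ is a non-zero real multiple of $T$. Hence $L(1)$ is not real, a contradiction. \hfill $\Box$
\medskip

Let $f(x,y)$ have a quartic minimum. Call a small perturbation $f_\lambda$ {\em annular with center} $p\in D$ if $f_\lambda(p)>0$ and $f_\lambda<0$ on some closed curve surrounding $p$. The set $\{f_\lambda<0\}$ is close to the origin, hence so is $p$.

\begin{lemma}\label{annular}
$a)$ If $f_\lambda$ is annular, then on every complexified real line through $p$ its zeros in $B$ are real and simple, with two of them on each side of $p$. In particular, $f_\lambda$ has no real singular zeros, and $\{f_\lambda\le0\}$ is an annulus.

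$b)$ If $\lambda\notin\Sigma$ and some component of $\{f_\lambda\le0\}$ is an annulus, then $f_\lambda$ is annular.

$c)$ If $\Pev(f_\lambda+z^2)=0$ and $f_\lambda$ has real zeros, then $f_\lambda$ is annular.
\end{lemma}

{\it Proof.} a) The function $f$ has order exactly four on every real line through $0$. By Rouch\'e's theorem, $f_\lambda$ has four zeros, counted with multiplicity, on each of our lines. On the other hand, it changes sign at least twice on each ray from $p$.

b) Take the core circle of the annulus and a point $p$ just inside its inner boundary.

c) We use self-intersection numbers, as in \cite{Arn}. Let $M$ be a component of $\{f_\lambda\le0\}$. Its double $S$ is a closed component of the real part of the surface $f_\lambda+z^2=0$. Multiplication by $i$ identifies the tangent and normal bundles of $S$, so the intersection number of $S$ with $\Pev$ is $\pm\chi(S)=\pm2\chi(M)$. Thus the planar domain $M$ has $\chi(M)=0$ and is an annulus. \hfill $\Box$

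\section{Odd lacunas for functions of two variables}
\label{odd}

In this section $n=2$, the function $f$ has order $m\ge2$, and $V=V_\lambda$ with $\lambda\notin\Sigma$. We write $e(\theta)=(\cos\theta,\sin\theta)$ and identify $\RP^1$ with $\R/\pi\Z$. The use of pencils of real lines below is in the spirit of \cite{Pet} and \cite{Fie}.

\subsection{The odd class as a map to the circle}

Define $\kappa:V\to\RP^1$ as follows. For a non-real point $w$, let $\kappa(w)$ be the direction of the vector $\im w\in\R^2$. For a real point, let it be the direction of the tangent to $R_\lambda$. This map is continuous. Indeed, near a real point $V$ is the graph of a real analytic function $y(x)$ in suitable real coordinates, and $\im y(x)/\im x\to y'(x_0)$ as $x$ tends to a real point $x_0$.

\begin{proposition}\label{kappa}
The intersection number of $\Pod(f_\lambda)$ with a loop $\gamma$ in $V$ equals, up to sign, the degree of $\kappa$ on $\gamma$. Hence $\Pod(f_\lambda)=0$ if and only if $\kappa$ lifts to a continuous function $\theta:V\to\R$.
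\end{proposition}

{\it Proof.} By the definition of the tube map, this intersection number equals, up to sign, that of $\Pi_++\Pi_-$ with a disc in $B$ bounded by $\gamma$. Put $v=\im w$ and $\xi=\sigma\nabla f_\lambda(\re w)$, and regard these vectors of $\R^2$ as complex numbers. The surfaces $\Pi_\pm$ are the zero sets of the submersions $v\mp\xi$, which co-orient them in the same way. So our number is, up to sign, the winding number of $(v-\xi)(v+\xi)=v^2-\xi^2$ along $\gamma$.

We have $v^2e^{-2i\kappa}=|v|^2$. In a neighborhood of $R_\lambda$ in $V$, the vector $\xi$ is non-zero and almost orthogonal to the direction $\kappa$, so $\re(-\xi^2e^{-2i\kappa})>0$. Outside this neighborhood $|\xi|<|v|$ if $\sigma$ is small. Therefore $\re\big((v^2-\xi^2)e^{-2i\kappa}\big)>0$ on all of $V$, and $v^2-\xi^2$ has the same winding number as $e^{2i\kappa}$. The last statement follows by Poincar\'e duality. \hfill $\Box$

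\begin{corollary}\label{easy}
$a)$ If $f_\lambda$ is small and hyperbolic in a test direction, then $\Pod(f_\lambda)=0$.

$b)$ If the curve $f=0$ has a non-real tangent line, then there are no odd local lacunas.
\end{corollary}

{\it Proof.} a) On the set $V\cap\{|x|\le\delta\}$, all points with real $x$ are real and have tangents not parallel to the $y$-axis. So $\kappa$ omits the test direction on this set. This set contains $V\cap\{|w|\le\delta\}$, which is a deformation retract of $V$ for small $\lambda$.

b) The map $\im$ is an $\R$-linear isomorphism of a non-real line through $0$ onto $\R^2$. Hence $\kappa$ has non-zero degree on a small loop around $0$ in a branch tangent to this line, and so on a nearby loop in $V_\lambda$. \hfill $\Box$

\subsection{Vanishing of the odd class implies hyperbolicity}

\begin{proposition}\label{hyp}
If $\lambda$ is small enough and $\Pod(f_\lambda)=0$, then $f_\lambda$ is hyperbolic in one of the test directions.
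\end{proposition}

{\it Proof.} By Corollary \ref{easy}b) all tangent lines are real. Let $\Theta\subset\R$ be the discrete $\pi$-periodic set of their angles. Let $\theta:V\to\R$ be a lift of $\kappa$. The function $\theta(\bar w)-\theta(w)$ takes values in $\pi\Z$, so it is constant on the connected curve $V$. It changes sign under conjugation, so it is zero. We can write $\im w=\rho(w)e(\theta(w))$ with a continuous real function $\rho$.

To an angle $\alpha$ of a test direction we attach the coordinates $(x,y)$ defined by $w=x\,e(\alpha+\pi/2)+y\,e(\alpha)$. There are finitely many such coordinate systems. In each of them
\begin{equation}\label{im}
\im x=\rho\sin(\theta-\alpha),\qquad \im y=\rho\cos(\theta-\alpha),
\end{equation}
and $x$ makes $V\cap\{|x|\le\delta\}$ an $m$-fold ramified covering of a disc.

For $\im x\ge0$ the roots of $f(x,y)=0$ are given by Puiseux series $y_j=a_jx+o(x)$, $j=1,\dots,m$, with real slopes $a_j$. For $i\neq j$ we have
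$$y_i-y_j=c_{ij}x^{\nu_{ij}}(1+o(1)),\qquad c_{ij}\ne0,\quad \nu_{ij}\ge1,$$
and if $\nu_{ij}=1$ then $c_{ij}=a_i-a_j$. Fix $c>0$ such that $|x|>2c|w|$ on $V_0\setminus0$. Over the half-annulus $\{\im x\ge0,\ c\delta\le|x|\le\delta\}$, the roots of $f_\lambda(x,y)=0$ are single-valued, and they tend uniformly to those of $f$ as $\lambda\to0$. From now on $y_j$ denotes these perturbed roots, and we call their graphs the {\em sheets}. The sign $\approx$ means equality up to an error which becomes arbitrarily small when first $\delta$ and then $\lambda$ are taken small.
\smallskip

{\it Step 1: choice of the direction.} Let $Z=\{w\in V:\ |w|=\delta,\ |\re w|\le|\im w|\}$. This compact set is invariant under conjugation and does not depend on $\alpha$. Every sheet meets $Z$ at a point with $\im x>0$: it suffices to follow the sheet over the segment $[ic\delta,i\delta]$. Each $w\in Z$ lies within $o(\delta)$ of a complexified tangent line, so $\theta(w)\approx\hat\theta(w)$ for a unique $\hat\theta(w)\in\Theta$. Let $\theta_*$ be the least value of $\hat\theta$ on $Z$. Choose the angle $\alpha<\theta_*$ of a test direction so that $[\alpha,\theta_*)\cap\Theta=\emptyset$; then $\theta_*<\alpha+\pi$. We shall prove hyperbolicity in this direction.

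Let $H=\{|x|\le\delta,\ \im x>0\}$. By (\ref{im}), the part of $V$ over $H$ is the disjoint union of the open and closed subsets
$$S_k=\{w\in V:\ x(w)\in H,\ \alpha+k\pi<\theta(w)<\alpha+(k+1)\pi\},\qquad k\in\Z .$$
The part of any sheet over $\im x>0$ is connected and so lies in one $S_k$; we say that the sheet belongs to this $S_k$. Every non-empty $S_k$ is a ramified covering of $H$, so some sheet belongs to it, and it meets $Z$. Since $\theta>\alpha$ on $Z$, the sets $S_k$ with $k<0$ are empty.

Take a point of $Z$ with $\hat\theta=\theta_*$. Either it or its conjugate has $\im x>0$, and then lies on a sheet belonging to $S_0$. The slope of this sheet is $\cot(\theta_*-\alpha)$. By the choice of $\alpha$, this is the greatest of all slopes. Thus
\begin{equation}\label{slope}
\mbox{some sheet of the greatest slope belongs to }S_0 .
\end{equation}
Let $K\ge0$ be the largest index with $S_K\ne\emptyset$.
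\smallskip

{\it Step 2: points over the real axis.} We claim that at the points with real $x$
\begin{equation}\label{signs}
\im y\le0\ \mbox{ on }\overline{S_0},\qquad \im y\ge0\ \mbox{ on }\overline{S_K},
\end{equation}
where the bar denotes closure. Indeed, $\rho>0$ on $S_0$ by (\ref{im}). If a point $w\in\overline{S_0}$ has $\im x=0$ and $\im y>0$, then $\rho(w)>0$ and $\theta(w)=\alpha$. The function $x$ is an open map on $V$, so arbitrarily close to $w$ there are points with $|x|<\delta$ and $\im x<0$. By (\ref{im}), $\theta$ is slightly less than $\alpha$ at these points. Their conjugates then lie in $S_{-1}$, which is empty.

Likewise $(-1)^K\rho>0$ on $S_K$. A point of $\overline{S_K}$ with $\im x=0$ and $\im y<0$ has $\theta=\alpha+(K+1)\pi$, and the same argument produces points of $S_{K+1}$. This proves (\ref{signs}).

Suppose that $K=0$. Every point of $V$ over $[-\delta,\delta]$ lies in $\overline{S_0}$, so it is real by (\ref{signs}). It is not a ramification point of $x$, because near a ramification point the preimage of the real axis contains non-real points. So $f_\lambda$ is hyperbolic. It remains to show that $K\ge1$ is impossible.
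\smallskip

{\it Step 3: a resultant.} Assume that $K\ge1$. For $x\in H$ put
$$\Phi(x)=\prod\big(y(w)-y(w')\big),$$
where $w\in S_K$ and $w'\in S_0$ run over the points above $x$, counted with multiplicities. This function is continuous and has no zeros in $H$. We claim that for $x\in H$ close enough to the real axis, none of its factors lies on the ray $-i\R_+$.

Otherwise there is a sequence of pairs violating this claim and converging to a pair $(w,w')$ over a real point $x_0$. If $w\ne w'$, then $y(w)-y(w')$ is non-zero and lies in the closed upper half-plane by (\ref{signs}), a contradiction. If $w=w'$, then $w$ is a ramification point of $x$, of some order $q\ge2$, and $|x_0|<\delta$. The curve $V$ is smooth, so $y$ is a local coordinate at $w$. Over a small upper half-disc centered at $x_0$, each of the $q$ local branches of $y(x)$ lies in a single set $S_k$. The difference of a branch from $S_K$ and a branch from $S_0$ has the form
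$$b\,(x-x_0)^{1/q}(1+o(1)),\qquad b\ne0 .$$
The values of $b(x-x_0)^{1/q}$ fill a sector of angle $\pi/q<\pi$. By (\ref{signs}), both sides of this sector lie in the closed upper half-plane. Hence the whole sector does, again a contradiction.
\smallskip

{\it Step 4: the argument principle.} Let $\Arg$ denote the argument with values in $(-\pi/2,3\pi/2)$. By Step 3, the sum of $\Arg$ over the factors of $\Phi$ is a continuous branch of $\arg\Phi$ on each horizontal chord of $H$ close to the real axis. The increment of $\arg\Phi$ along this chord equals its increment along the circular arc above it. Letting the chord tend to the real axis, we obtain
\begin{equation}\label{sum}
\sum A_{ij}=\sum A'_{ij}.
\end{equation}
Here $i$ runs over the sheets belonging to $S_K$ and $j$ over those belonging to $S_0$; the number $A_{ij}$ is the increment of $\arg(y_i-y_j)$ along the upper semicircle from $\delta$ to $-\delta$; and
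$$A'_{ij}=\Arg(y_i-y_j)(-\delta)-\Arg(y_i-y_j)(\delta).$$
By (\ref{signs}), both values of $\Arg$ here lie in $[0,\pi]$, so $A'_{ij}\le\pi$. On the other hand, $A_{ij}\approx\pi\nu_{ij}\ge\pi$. Each difference $A_{ij}-A'_{ij}$ belongs to $2\pi\Z$, so it is non-negative, and by (\ref{sum}) it is zero. Hence
$$\pi\nu_{ij}\approx A_{ij}\le\pi-\Arg(y_i-y_j)(\delta).$$
This forces $\nu_{ij}=1$ and $\Arg(y_i-y_j)(\delta)\approx0$. So $a_i>a_j$ for all our pairs $(i,j)$, which contradicts (\ref{slope}). \hfill $\Box$

\begin{corollary}\label{smooth}
If a deformation of $f(x,y)$ has an odd local lacuna, then all branches of the curve $f=0$ are real and smooth.
\end{corollary}

{\it Proof.} The lacuna contains a sequence $\lambda\to0$ of perturbations hyperbolic in one test direction. In the limit, all small roots of $f(x,\cdot)$ are real for small real $x$. So each Puiseux series $y_j=\sum c_\nu x^\nu$, considered for $\im x\ge0$, is real both for $x>0$ and for $x<0$. Then $c_\nu$ and $c_\nu e^{i\pi\nu}$ are real. Hence $y_j$ is a real series in integer powers of $x$. \hfill $\Box$

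\section{Realization and uniqueness of the lacunas listed in Theorem \ref{main}}
\label{realiz}

When counting components in this section, we take a versal deformation $F$ and use Lemma \ref{enlarge} to add parameters to it and to ignore non-real singular points along paths.

\subsection{Perturbations without real zeros}

The following statement and its proof come from \cite{V16}, \S8.

\begin{proposition}\label{empty}
If $f$ has an extremum, then the non-discriminant perturbations with $R_\lambda=\emptyset$ form exactly one local component, and it is an even lacuna.
\end{proposition}

{\it Proof.} Let $f$ have a minimum. Add a parameter $\tau$ to get the family $f_\lambda+\tau$, and fix a small $\tau_0>0$. The functions $f_\mu+\tau_0$ are positive on $D$ for all $\mu$ near $0$. A component with $R_\lambda=\emptyset$ contains arbitrarily small $\lambda$. We join such an $f_\lambda$ to $f+\tau_0$ by increasing $\tau$ to $\tau_0$ and then shrinking $\lambda$ to $0$. The class $\Pev$ vanishes because its cycle is empty. \hfill $\Box$

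\subsection{Annular perturbations}

For the class $+X_9$, one perturbation in the next lacuna was found in \cite{V16}, Proposition 9, also by means of the lines through a point.

\begin{proposition}\label{annlac}
Let $f(x,y)$ have a quartic minimum. Then $\Pev(f_\lambda+z^2)=0$ for every small non-discriminant annular perturbation $f_\lambda$. In a versal deformation these perturbations form exactly one local component.
\end{proposition}

{\it Proof.} Let $p$ be a center of $f_\lambda$. Consider the solid torus
$$\{(r,\psi)\in\C\times(\R/2\pi\Z):\ \im r\ge0,\ p+re(\psi)\in B\}.$$
By Lemma \ref{annular}a), the function $f_\lambda(p+re(\psi))$ vanishes on it only at real values of $r$. So it has a continuous square root $\zeta(r,\psi)$ which is positive for $r=0$. The map $(r,\psi)\mapsto(p+re(\psi),\,i\zeta(r,\psi))$ is a $3$-chain in the surface $f_\lambda+z^2=0$. Modulo points outside the open ball in $\C^3$ of the same radius as $B$, its boundary is the part where $r$ is real.

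The halves $r\ge0$ and $r\le0$ of this part are graphs over $D$ with opposite orientations. The values of $\zeta$ on them over the same point of $D$ are complex conjugate, since they are obtained by continuation from $p$ along conjugate paths. Hence the two graphs cancel over $\{f_\lambda>0\}$. Over the annulus they are the two halves $z=\pm\sqrt{-f_\lambda}$ of the real surface, oriented, up to a common sign, by $dx\wedge dy/(2z)$. Thus $\Pev(f_\lambda+z^2)=0$.

By Lemma \ref{annular}, being annular is a property of a whole local component. Enlarge the deformation to
$$f_\lambda-s\big((x-p_1)^2+(y-p_2)^2\big)+\tau$$
with new parameters $s,p_1,p_2,\tau$. Fix small positive $s_0,r_0,\tau_0$ such that $f_*=f-s_0(x^2+y^2)+\tau_0$ is negative on the circle of radius $r_0$ about $0$. Then $f_*$ and all nearby functions are annular, so an annular component exists.

Now let $f_\lambda$ be annular with center $p=(p_1,p_2)$, where $\lambda$, and hence $p$, is very small. Increase $s$ from $0$ to $s_0$; the function stays annular with the same center and the same curve. Next increase $\tau$ to $\tau_0$, and then shrink $\lambda$ and $p$ to $0$. During these two moves the function is positive at $p$ and negative on the circle of radius $r_0$. So $f_\lambda$ is joined to $f_*$ through annular functions, which have no real singular zeros. \hfill $\Box$

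\subsection{Hyperbolic perturbations}

We use Nuij's operator \cite{Nui}. If a real polynomial $P(y)$ of degree $m$ has only real roots and $s\ne0$ is real, then $P+sP'$ has only real roots. The multiplicities of the roots of $P$ drop by one, and all new roots are simple. Therefore $(1+s\,d/dy)^mP$ has $m$ distinct real roots.

\begin{proposition}\label{count}
A versal deformation of $f(x,y)$ has exactly $t(f)$ odd local lacunas.
\end{proposition}

{\it Proof.} By Corollary \ref{smooth} we may assume that all $m$ branches are real and smooth. Then there are $t(f)$ test directions. Fix one of them. By the Weierstrass preparation theorem, $F=U\cdot W$, where $U$ has no zeros and $W(x,y,\lambda)$ is a monic polynomial of degree $m$ in $y$. Enlarge the deformation to
$$U\cdot(1+s\,\partial/\partial y)^mW .$$
For $x\in[-\delta,\delta]$ all roots of $W(x,\cdot,0)$ are real. So for a fixed small $s_0>0$, the perturbation with parameters $(\lambda,s)=(0,s_0)$ is hyperbolic in our direction, and so are all nearby ones. By Corollary \ref{easy}a) we obtain an odd lacuna.

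Let $f_\lambda$ be hyperbolic in the same direction, with $\lambda$ very small. The segments from $(\lambda,0)$ to $(\lambda,s_0)$ and from $(\lambda,s_0)$ to $(0,s_0)$ consist of hyperbolic perturbations. These have no real singular zeros: for $|x|\le\delta$ because the roots are simple, and for $|x|\ge\delta$ because the perturbations are small. Hence $\lambda$ lies in the lacuna just constructed. Every lacuna contains arbitrarily small $\lambda$, so by Proposition \ref{hyp} every odd lacuna arises in this way from some test direction.

It remains to distinguish these lacunas. The arcs of $R_\lambda$ join the $2m$ half-branches of $R_0$ in pairs, and this pairing is constant on a local component. For a hyperbolic perturbation, the $k$th half-branch from the top in $\{x<0\}$ is joined to the $k$th one from the top in $\{x>0\}$. So exactly two of the $2m$ sectors of $D\setminus R_0$ are bounded by paired half-branches, namely those containing the two halves of the $y$-axis. Different test directions are separated by tangent lines, so they give different pairs of sectors. \hfill $\Box$

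\subsection{Proofs of Theorems \ref{main} and \ref{crit}}

Statement 1) of Theorem \ref{crit} follows from Proposition \ref{diverge}b),\,c) if $f$ has no extremum, and from Propositions \ref{ext2} and \ref{ext3} if it has one. The ``only if'' part of statement 2) follows from Proposition \ref{diverge}d), Proposition \ref{ext3} and Lemma \ref{annular}. Its ``if'' part is trivial for positive $f_\lambda$, and otherwise follows from Lemma \ref{annular}b) and Proposition \ref{annlac}. Statement 3) is Corollary \ref{easy}a) together with Proposition \ref{hyp}.

To prove Theorem \ref{main}, apply Corollary \ref{dict}. The first column of Table \ref{tab} and the statement on corank three follow from Theorem \ref{crit}, 1) and Proposition \ref{empty}. The second column is Proposition \ref{count}; note that $t(\varphi)=0$ at an extremum. For non-simple $\varphi$, the last two columns follow from Theorem \ref{crit}, 2) and Propositions \ref{empty} and \ref{annlac}, applied to $\varphi$ and $-\varphi$. For the simple singularities of corank two, that is, $D_k$, $E_6$, $E_7$ and $E_8$, both these entries equal $1$ by \cite{V86}; see also Table 1 of \cite{V16}. Finally, every deformation is induced from a versal one, so it has no local lacunas if the versal one has none. \hfill $\Box$

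\end{document}
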